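\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cat}{{\upshape CAT(0)}\xspace}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\cU{\mathcal U}
\newcommand\cP{\mathcal P}
\newcommand\cW{\mathcal W}
\newcommand\cHH{{\hat{\mathcal H}}}
\newcommand\h{{\mathfrak h}}
\newcommand\hh{{\hat{\mathfrak h}}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[The Poisson boundary and infinite-dimensional cube complexes]{The Poisson boundary of groups acting on infinite-dimensional \cat cube complexes}
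\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a countable group $G$ act on a \cat cube complex $X$ with finite vertex stabilizers, preserving no mean on the set of hyperplanes. We prove that for every generating probability measure of finite entropy and finite logarithmic moment, the random walk converges to the Roller boundary, and that the Roller boundary with the hitting measure is the Poisson boundary. The complex may be infinite-dimensional and locally infinite, the action need not be cocompact, and no bound on the growth of orbits is required. The theorem extends to weakly acylindrical actions. It fails if either the hypothesis on means or the moment condition is omitted. We also identify the Poisson boundary for several classes of actions which may preserve a mean, including those of lampshuffler groups and diagram groups. In place of the strip criterion we use an inequality which bounds the information lost when a random binary sequence is altered on a sparse random set.
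\end{abstract}

\maketitle

\section{Introduction}

A group acts on a \cat cube complex as soon as it commensurates a subset of some set \cite{Sa}, and in general the resulting complex has infinite dimension. Many familiar groups come with such actions, among them wreath products, diagram groups, and groups of tree automorphisms with almost prescribed local action. Every cube complex has a Roller boundary. The aim of this paper is to show that, in any dimension, this boundary describes all the bounded harmonic functions of a random walk on the group, under a natural non-elementarity assumption.

The model for such a statement is the theorem of Nevo and Sageev \cite{NS}. They consider a uniform lattice in a finite-dimensional, locally finite, irreducible non-Euclidean cube complex, and a generating measure of finite entropy and finite logarithmic moment. They realize its Poisson boundary on a compact subset of the Roller boundary. The other results closest to our problem are the following.
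\begin{enumerate}
\item Fern\'os \cite{Fe} extended this identification to proper non-elementary actions on finite-dimensional complexes. Convergence of the walk in finite dimension was proved in \cite{FLM}.
\item Karlsson and Margulis \cite{KM} treat general \cat spaces, using the visual boundary. They require a finite first moment and orbits of at most exponential growth.
\item Chawla, Forghani, Frisch and Tiozzo \cite{CFFT} treat all generating measures of finite entropy on acylindrically hyperbolic groups.
\item For lamplighter groups over $\ZZ^d$, $d\ge3$, the Poisson boundary is the space of limit configurations of lamps. This was conjectured by Kaimanovich and Vershik \cite{KV}, and proved in increasing generality by Erschler \cite{E}, Lyons and Peres \cite{LP}, and Frisch and Silva \cite{FS}. The space of configurations is the Roller compactification of an infinite cube.
\end{enumerate}
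The proofs in \cite{NS} and \cite{Fe} apply Kaimanovich's strip criterion \cite{K} to intervals. In finite dimension an interval embeds in $\ZZ^d$ \cite{BC+}, and so has polynomial growth. In infinite dimension even a ball of radius one in an interval can be infinite. The proofs in (4), on the other hand, use the structure of a wreath product.

Our main result is Theorem \ref{main}. \emph{Let $G$ act on an arbitrary \cat cube complex with finite vertex stabilizers, or more generally weakly acylindrically with unbounded orbits. Suppose that $G$ preserves no mean on the set of hyperplanes. Then for every generating measure of finite entropy and finite logarithmic moment, the walk converges to the Roller boundary, and the hitting measure realizes the Poisson boundary.} The assumptions on the measure are those of \cite{NS}. The assumption on means holds automatically in the setting of \cite{NS}, and it takes over the role played there by the absence of Euclidean factors. In \S\ref{sharp} we show that neither this assumption nor the moment condition can be dropped.

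The proof does not estimate the size of any strip or ray. We regard the position of the walk at time $n$ as a message, written in binary with one letter for each hyperplane. The limit point is the same message, corrupted at those hyperplanes which separate the position from the limit. Seen from the current position, the corrupted set is independent of the past. A spectral gap shows that it is sparse, in an $\ell^p$ sense, for every $p>1$. An elementary inequality, Theorem \ref{denoise}, then implies that such noise destroys at most a fraction $1-1/p$ of the entropy, and we let $p$ tend to $1$.

The same inequality applies to many actions which do preserve a mean. It covers symmetric finitely supported walks which return to the hyperplane stabilizers with superpolynomially small probability (Corollary \ref{superpoly}). It also covers actions whose hyperplanes fiber over a quotient group of at least cubic growth (Theorem \ref{fibered}). The latter result contains the Kaimanovich--Vershik conjecture. It also identifies the Poisson boundary of the lampshuffler group over any base of at least cubic growth; the base $\ZZ$ was treated by Silva \cite{Si}. A separate counting argument deals with locally finite complexes whose valence grows linearly, such as those of diagram groups (Theorem \ref{tame}).

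\section{Basics on cube complexes of arbitrary dimension}

\subsection{Hyperplanes and the Roller boundary}
We refer to \cite{Sa} and \cite{Ro} for background. Throughout, $G$ is a countable group acting by automorphisms on a \cat cube complex $X$, which we identify with its vertex set. We assume that $X$ is countable, as can be arranged by passing to the convex hull of an orbit. We fix a vertex $o$.

Let $\cHH$ be the set of hyperplanes. A hyperplane $\hh$ bounds two halfspaces $\h,\h^*$, and an \emph{orientation} is a point of the compact metrizable space
$$\cP=\prod_{\hh\in\cHH}\{\h,\h^*\}.$$
For $\alpha,\beta\in\cP$ we let $\cW(\alpha,\beta)$ be the set of hyperplanes at which $\alpha$ and $\beta$ differ. A vertex defines an orientation, by choosing the halfspaces which contain it. The metric on $X$ is $d(x,y)=|\cW(x,y)|$. The closure $\cU(X)$ of $X$ in $\cP$ is the \emph{Roller compactification}, and $\cU(X)\setminus X$ is the \emph{Roller boundary}. A hyperplane is \emph{adjacent} to a vertex if it is dual to an edge at that vertex.

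The following standard facts hold in any dimension.
\begin{enumerate}
\item Every vertex has a unique nearest point in any non-empty intersection of halfspaces.
\item A hyperplane is adjacent to a vertex if and only if no other hyperplane separates the two.
\item The median, taken by majority at each hyperplane, of two vertices and a point of $\cU(X)$ is a vertex.
\item A group of automorphisms with a bounded orbit has a finite orbit \cite{Ge}, \cite{Ro}.
\end{enumerate}

\subsection{Stabilizers}
The next condition is called non-uniform weak acylindricity in \cite{M}.

\begin{definition}{\bf Weak acylindricity.}
The action is \emph{weakly acylindrical} if there is $R\ge0$ such that $G_x\cap G_y$ is finite for all vertices $x,y$ with $d(x,y)\ge R$.
\end{definition}

The case $R=0$ is that of finite vertex stabilizers. We will need the corresponding statement for orientations which are close to vertices.

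\begin{lemma}\label{stabilizers}
Let $x,y$ be vertices, and let $u,u'\in\cP$ satisfy $|\cW(x,u)|\le k$ and $|\cW(y,u')|\le k$.
\begin{enumerate}
\item If vertex stabilizers are finite, then $G_u$ is finite.
\item If the action is weakly acylindrical with constant $R$, and $d(x,y)\ge R+2k$, then $G_u\cap G_{u'}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
The $G_u$-orbit of $x$ has diameter at most $2k$. Hence a subgroup of finite index in $G_u$ fixes a vertex $z$, which proves (1).

For (2), some subgroup $L$ of finite index in $G_u\cap G_{u'}$ fixes $z$ and preserves both sides of each hyperplane in the finite set $\cW(u,u')$. The set $\cW(u,u')\cap\cW(x,y)$ has at least $R$ elements. Let $C_x$, respectively $C_y$, be the intersection of those sides of these hyperplanes which contain $x$, respectively $y$. The nearest points to $z$ in $C_x$ and $C_y$ are fixed by $L$, and they are at distance at least $R$. Thus $L$ is finite.
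\end{proof}

\subsection{Invariant means}
An \emph{invariant mean} on $\cHH$ is a finitely additive $G$-invariant probability measure defined on all subsets of $\cHH$. We check that there is none in the classical situation.

\begin{proposition}\label{finitedim}
Suppose that $X$ is finite-dimensional, and that every halfspace has arbitrarily many pairwise disjoint translates. Then there is no invariant mean on $\cHH$.
\end{proposition}

\begin{proof}
An invariant mean would vanish on each single hyperplane, and on the set of hyperplanes contained in any given halfspace. The hyperplanes which cross a given hyperplane would then have full mass. We could therefore choose, one at a time, infinitely many pairwise crossing hyperplanes, contrary to finite dimensionality.
\end{proof}

This applies to uniform lattices in essential complexes without Euclidean factors. Indeed, each irreducible factor contains a facing triple of hyperplanes, and any of its halfspaces can be moved into any other; see \cite{CS} and \cite[\S5]{NS}. So each halfspace contains two disjoint translates of itself, and we may iterate.

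\section{General boundary theory}

Let $\mu$ be a probability measure on $G$. We always assume that $\mu$ is \emph{generating}, meaning that its support generates $G$ as a semigroup. Let $g_1,g_2,\ldots$ be independent with law $\mu$, and put $w_n=g_1\cdots g_n$. We write $H(\cdot)$ and $H(\cdot\mid\cdot)$ for Shannon entropy and conditional entropy. If $H(\mu)<\infty$, the \emph{asymptotic entropy} is $h(\mu)=\lim H(w_n)/n$.

\begin{definition}{\bf Moments and convergence.}
\begin{enumerate}
\item The measure $\mu$ has \emph{finite first moment} if $\EE\,d(o,g_1o)<\infty$. It has \emph{finite logarithmic moment} if $\EE\log(1+d(o,g_1o))<\infty$.
\item The walk \emph{converges} if $w_no$ has almost surely a limit $\xi\in\cU(X)$. The law $\nu$ of $\xi$ is then called the \emph{hitting measure}.
\end{enumerate}
\end{definition}

For finitely generated $G$, each moment condition follows from the corresponding one for a word metric. The maximum of $n$ identically distributed integrable variables has expectation $o(n)$. Hence a finite logarithmic moment gives
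\begin{equation}\label{logsize}
\EE\log(1+d(o,w_no))\le\log n+\EE\max_{k\le n}\log(1+d(o,g_ko))=o(n).
\end{equation}

Suppose that the walk converges. Then
\begin{equation}\label{future}
\xi=w_n\xi_n,
\end{equation}
where $\xi_n$ is the limit of the walk with increments $g_{n+1},g_{n+2},\ldots$. In particular $\xi_n$ has law $\nu$ and is independent of $g_1,\ldots,g_n$. The measure $\nu$ is stationary, and $(\cU(X),\nu)$ is a $\mu$-boundary, that is, an equivariant quotient of the Poisson boundary.

If $\nu(X)>0$, then the vertices of maximal mass form a finite invariant set. So when orbits are unbounded, $\xi$ lies in the Roller boundary, and $d(o,w_no)\to\infty$ almost surely.

We write $h_\mu(\nu)$ for the Furstenberg entropy of $\nu$. Maximality will be established by means of the following result of Kaimanovich and Vershik \cite[\S3]{KV}; see also \cite[\S4]{K}.

\begin{theorem}\label{criterion}{\bf Entropy criterion.}
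Suppose that $H(\mu)<\infty$ and that the walk converges. Then
$$H(w_n)-H(w_n\mid\xi)=n\,h_\mu(\nu).$$
The space $(\cU(X),\nu)$ is the Poisson boundary if and only if $h_\mu(\nu)=h(\mu)$, that is, if and only if $H(w_n\mid\xi)=o(n)$.
\end{theorem}

Replacing $\mu$ by $\frac12(\mu+\delta_e)$ does not affect finiteness of entropy or moments, convergence, the hitting measure, or the Poisson boundary. We may therefore assume that $\mu(e)>0$ when convenient.

\section{Establishing that the Roller boundary is a $\mu$-boundary}

In this section we prove convergence, together with a quantitative statement about the hyperplanes which separate $o$ from the limit.

\begin{definition}{\bf Thin walks.}
Let $1<p<\infty$. A convergent walk is \emph{$p$-thin} if for every $\eps>0$ there is an event $\Omega$, determined by the increments, such that $\PP(\Omega)>1-\eps$ and the function
$$f_\Omega(\hh)=\PP\big(\Omega\cap\{\hh\in\cW(o,\xi)\}\big)$$
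belongs to $\ell^p(\cHH)$.
\end{definition}

\begin{theorem}\label{convergence}
Suppose that there is no invariant mean on $\cHH$, that $\mu$ has finite logarithmic moment, and that $\mu(e)>0$. Then the walk converges, and it is $p$-thin for every $p>1$.
\end{theorem}

\begin{proof}
We may assume that $p\le2$. Consider the operator
$$Pf(\hh)=\sum_{g}\mu(g)f(g^{-1}\hh).$$
Suppose that it has norm one on $\ell^2(\cHH)$, and choose unit vectors $f_j$ with $\|Pf_j\|_2\to1$. Since $\mu(e)>0$, uniform convexity gives $\|gf_j-f_j\|_2\to0$ for all $g$ in the support of $\mu$, and hence for all $g\in G$. Any weak$^*$ accumulation point of $|f_j|^2$ is then an invariant mean, which is excluded. So $P$ has norm less than one on $\ell^2$. It has norm at most one on $\ell^1$, and by interpolation its norm $\rho$ on $\ell^p$ is less than one.

Choose $\lambda>1$ with $\lambda\rho<1$. Let $\Omega_C$ be the event that $d(o,g_{k+1}o)\le C\lambda^k$ for all $k\ge0$. The logarithmic moment implies that $\PP(\Omega_C)\to1$ as $C\to\infty$. Put
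$$\phi_t(\hh)=\PP\big(\hh\in\cW(o,g_1o)\ \text{ and }\ d(o,g_1o)\le t\big),$$
so that $\|\phi_t\|_p\le\|\phi_t\|_1\le t$. The hyperplanes crossed at step $k+1$ form the set $w_k\cW(o,g_{k+1}o)$, and $w_k$ is independent of $g_{k+1}$. Thus, if $N(\hh)$ is the total number of steps which cross $\hh$, then
$$\EE\big[1_{\Omega_C}N(\hh)\big]\le\sum_{k\ge0}P^k\phi_{C\lambda^k}(\hh).$$
The right hand side has $\ell^p$-norm at most $C/(1-\lambda\rho)$. It follows that every hyperplane is almost surely crossed finitely many times, which is convergence. The same function dominates $f_{\Omega_C}$, which gives thinness.
\end{proof}

When $\mu$ has finite first moment, no truncation is needed. The function $\phi=\phi_\infty$ is then in $\ell^1(\cHH)$, and the expected number of crossings is
\begin{equation}\label{green}
F=\sum_{k\ge0}P^k\phi.
\end{equation}
If $F\in\ell^p(\cHH)$, then the walk converges and is $p$-thin, whether or not there is an invariant mean.

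\section{Entropy and sparse perturbations}

This section involves neither the group nor the complex. Let $V=(V_1,V_2,\ldots)$ be a random binary sequence which takes countably many values and has finite entropy. Let $r_i$ be the conditional probability, given $V_1,\ldots,V_{i-1}$, of the value which $V_i$ actually takes. We call $s_i=-\log r_i$ the \emph{surprisal} at $i$. It is a function of $V$. The product of the $r_i$ is the probability of the observed value of $V$, so that
\begin{equation}\label{chain}
\EE\sum_is_i=H(V).
\end{equation}

\begin{theorem}\label{denoise}{\bf Information lost under a perturbation.}
Let $Z$ be any random binary sequence defined on the same probability space as $V$. For all $0\le\theta<1$ and $A>0$,
$$H(V\mid Z)\le\Big(\theta+\frac1A\Big)H(V)+\EE\sum_{i\,:\,Z_i\ne V_i}\big(s_i+A\,s_i^{\theta}\big),$$
with the convention $0^0=0$.
\end{theorem}

\begin{proof}
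For each binary sequence $z$ we define a probability measure $Q_z$ on binary sequences, one coordinate at a time. Suppose that the first $i-1$ coordinates have been chosen, and form a prefix of positive probability for $V$. Let $b$ be the conditional probability that $V_i=z_i$, given this prefix. Under $Q_z$, let the $i$-th coordinate equal $z_i$ with probability
$$\frac{Ab^\theta}{Ab^\theta+1-b}.$$
This equals $b$ when $b$ is $0$ or $1$, so the new prefix again has positive probability for $V$.

By Gibbs' inequality, $H(V\mid Z)\le\EE[-\log Q_Z(\{V\})]$. The quantity $-\log Q_Z(\{V\})$ is a sum over the coordinates. If $Z_i=V_i$, then $b=r_i$, and the $i$-th term is
$$\log\Big(1+\frac{1-r_i}{Ar_i^\theta}\Big)\le\theta s_i+\log\Big(1+\frac{1-r_i}{A}\Big)\le\Big(\theta+\frac1A\Big)s_i,$$
because $1-r_i\le s_i$. If $Z_i\ne V_i$, then $b=1-r_i$, and the $i$-th term is
$$\log\Big(1+\frac{A(1-r_i)^\theta}{r_i}\Big)\le s_i+\log\big(1+A(1-r_i)^\theta\big)\le s_i+As_i^\theta.$$
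Now sum over $i$, take expectations, and use \eqref{chain}.
\end{proof}

The number of ones in $V$ does not appear in this bound. That is what will allow us to work with a logarithmic moment. A single coordinate equal to $1$ can carry almost all the entropy. The next lemma shows that a coordinate equal to $0$ cannot, unless $V$ has very many ones.

\begin{lemma}\label{zeros}
Suppose that the number $|V|$ of ones in $V$ is almost surely finite. Let $s^*=\sup\{s_i: V_i=0\}$. Then $\EE s^*\le3\,\EE\log(1+|V|)+2$.
\end{lemma}

\begin{proof}
Fix $t>0$. Call $i$ \emph{risky} if the conditional probability that $V_i=0$, given the earlier coordinates, is less than $e^{-t}$. This depends only on the earlier coordinates. So for each $m$, the probability that there is an $m$-th risky index and that $V$ vanishes there is at most $e^{-t}$. If $s^*>t$ and $|V|=j$, then $V$ vanishes at one of the first $j+1$ risky indices. Hence $\PP(s^*>t,\ |V|=j)\le(j+1)e^{-t}$. It follows that
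$$\PP\big(s^*>t+3\log(1+|V|)\big)\le\sum_{j\ge0}(j+1)^{-2}e^{-t}\le2e^{-t},$$
and we integrate over $t$.
\end{proof}

\section{Maximality of the boundary}

We can now prove the main result.

\begin{theorem}\label{main}{\bf The Roller boundary is the Poisson boundary.}
Let $G$ be a countable group acting weakly acylindrically, with unbounded orbits, on a \cat cube complex $X$ of any dimension. Suppose that there is no invariant mean on the set of hyperplanes. Let $\mu$ be a generating probability measure of finite entropy and finite logarithmic moment. Then $w_no$ converges almost surely to a point of the Roller boundary, and the Roller boundary with the hitting measure is the Poisson boundary of $(G,\mu)$.
\end{theorem}

An action of an infinite group with finite vertex stabilizers is weakly acylindrical and has unbounded orbits. In view of Theorem \ref{convergence}, Theorem \ref{main} follows from the first part of the next criterion.

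\begin{theorem}\label{thin}{\bf Thinness criterion.}
Suppose that $\mu$ has finite entropy and finite logarithmic moment, and that the walk converges.
\begin{enumerate}
\item If the action is weakly acylindrical with unbounded orbits, and the walk is $p$-thin for every $p>1$, then $(\cU(X),\nu)$ is the Poisson boundary.
\item If vertex stabilizers are finite, and the walk is $p$-thin for one value of $p$, then $h_\mu(\nu)\ge h(\mu)/p$.
\end{enumerate}
\end{theorem}

For the rest of this section $\mu$ is as in the first sentence of Theorem \ref{thin}. We first recover a truncated position from the limit point, and then recover the group element from truncated positions.

\subsection{Recovering the truncated position}
Given a finite set $S\subset\cHH$, let $v_n=v_n^S$ be the orientation which agrees with $o$ on $w_nS$, and with $w_no$ on all other hyperplanes. It need not be a vertex. It is a function of $w_n$, so that $H(v_n)\le H(w_n)$. The purpose of the truncation is to discard the few hyperplanes which the walk is likely to cross after time $n$.

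Enumerate $\cHH$, and identify an orientation $\alpha$ with the indicator function of $\cW(o,\alpha)$. We will apply Theorem \ref{denoise} to $V=v_n$ and $Z=\xi$, and we write $s(\hh)$ for the surprisals. By \eqref{future},
\begin{equation}\label{noise}
\cW(v_n,\xi)\subset w_nS\ \cup\ w_n\big(\cW(o,\xi_n)\setminus S\big).
\end{equation}
The sequence $V$ vanishes on $w_nS$, and $|V|\le d(o,w_no)$. So for fixed $S$ and $A$, Lemma \ref{zeros} and \eqref{logsize} give
\begin{equation}\label{near}
\EE\sum_{\hh\in w_nS}\big(s(\hh)+As(\hh)^\theta\big)\le|S|(1+A)(1+\EE s^*)=o(n).
\end{equation}

\begin{proposition}\label{position}
Suppose that the walk is $p$-thin, and put $\theta=1-1/p$. For every $0<\eps<1$ there is a finite set $S\subset\cHH$ such that
$$H(v_n^S\mid\xi)\le(\theta+3\eps)H(w_n)+o(n).$$
\end{proposition}

\begin{proof}
Take $\Omega$ and $f=f_\Omega$ from the definition of thinness. Let $S=\{\hh:f(\hh)>\eps\}$, which is finite, and let $A=1/\eps$. Let $J$ be the indicator of the event that the sequence $g_{n+1},g_{n+2},\ldots$ belongs to $\Omega$. The pair $(J,\xi_n)$ is independent of $w_n$. In particular, conditioning on $J$ changes neither the law of $v_n$ nor its surprisals.

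On $\{J=0\}$ we bound the conditional entropy by $H(v_n)$. On $\{J=1\}$ we apply Theorem \ref{denoise}. This gives
\begin{equation}\label{split}
H(v_n\mid\xi)\le\log2+(\theta+2\eps)H(v_n)+\EE\Big[J\sum_{\hh\in\cW(v_n,\xi)}\big(s(\hh)+As(\hh)^\theta\big)\Big].
\end{equation}
We divide the last sum according to \eqref{noise}. The first part is $o(n)$ by \eqref{near}. The surprisals are functions of $w_n$, so the conditional expectation of the second part given $w_n$ is at most
$$\sum_{\hh\notin S}f(\hh)\big(s(w_n\hh)+As(w_n\hh)^\theta\big)\le\eps\sum_{\hh}s(\hh)+A\|f\|_p\Big(\sum_{\hh}s(\hh)\Big)^{\theta}.$$
Here we used H\"older's inequality with the exponents $p$ and $1/\theta$. By \eqref{chain} and Jensen's inequality, the expectation of this is at most
$$\eps H(v_n)+A\|f\|_pH(v_n)^\theta.$$
Since $H(v_n)\le H(w_n)\le nH(\mu)$ and $\theta<1$, the last term is $o(n)$. Substituting in \eqref{split} completes the proof.
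\end{proof}

\subsection{Recovering the group element}

\begin{lemma}\label{element}
Let $S\subset\cHH$ be finite.
\begin{enumerate}
\item If vertex stabilizers are finite, then $H(w_n\mid v_n^S)=O(1)$.
\item If the action is weakly acylindrical with unbounded orbits, then for every $\eps>0$ there is $T$ such that
$$H(w_n\mid v_n^S,v^S_{n+T})\le\eps H(w_n)+O(1).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The orientation $u=w_n^{-1}v_n$ agrees with $o$ outside $S$. It therefore lies in a fixed set of size $2^{|S|}$. The pair $(u,v_n)$ determines the coset $w_nG_u$. So (1) follows from Lemma \ref{stabilizers}(1).

For (2), recall that $d(o,w_To)\to\infty$ almost surely. Choose $T$ and a finite set $K\subset G$ such that $\mu^{*T}(K)>1-\eps$, and $d(o,go)\ge R+2|S|$ for all $g\in K$. Put $\gamma=w_n^{-1}w_{n+T}$. The orientation $u'=w_n^{-1}v_{n+T}$ agrees with $\gamma o$ outside $\gamma S$.

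Let $Y=(u,u')$ if $\gamma\in K$, and let $Y=*$ otherwise. Then $Y$ takes values in a finite set which does not depend on $n$. If $Y\ne*$, then $(Y,v_n,v_{n+T})$ determines the coset $w_n(G_u\cap G_{u'})$, which is finite by Lemma \ref{stabilizers}(2). The event $\{Y=*\}$ has probability less than $\eps$ and is independent of $w_n$. It therefore contributes at most $\eps H(w_n)$ to $H(w_n\mid Y,v_n,v_{n+T})$. Since $H(Y)=O(1)$, the assertion follows.
\end{proof}

\begin{corollary}\label{reduction}
Let the action be weakly acylindrical with unbounded orbits. Suppose that for every $\eps>0$ there is a finite set $S$ with $\limsup_n H(v_n^S\mid\xi)/n\le\eps$. Then $(\cU(X),\nu)$ is the Poisson boundary.
\end{corollary}

\begin{proof}
Given $\eps$, choose $S$, and then choose $T$ by Lemma \ref{element}(2). We have
$$H(w_n\mid\xi)\le H(v_n\mid\xi)+H(v_{n+T}\mid\xi)+H(w_n\mid v_n,v_{n+T}).$$
Hence $\limsup H(w_n\mid\xi)/n\le\eps(2+h(\mu))$, and Theorem \ref{criterion} applies.
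\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
For (1), Proposition \ref{position} with $p$ close to $1$ and $\eps$ small verifies the hypothesis of Corollary \ref{reduction}. For (2), Proposition \ref{position} and Lemma \ref{element}(1) give
$$h(\mu)-h_\mu(\nu)=\lim_n\frac{H(w_n\mid\xi)}n\le\Big(1-\frac1p+3\eps\Big)h(\mu)$$
for every small $\eps>0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Actions which may preserve a mean}

We now give three situations in which the conclusion holds without any hypothesis on means. In particular, $G$ may be amenable.

\subsection{Rapidly decaying return probabilities}

\begin{corollary}\label{superpoly}
Let the action be weakly acylindrical with unbounded orbits, and let $\mu$ be symmetric and finitely supported. Suppose that $\mu^{*n}(G_\hh)=O(n^{-k})$ for every hyperplane $\hh$ and every $k$. Then the walk converges, and $(\cU(X),\nu)$ is the Poisson boundary.
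\end{corollary}

\begin{proof}
We have $\|P^n\delta_\hh\|_2^2=\mu^{*2n}(G_\hh)$ and $\|P^n\delta_\hh\|_1=1$. By H\"older's inequality, $\sum_n\|P^n\delta_\hh\|_p<\infty$ for every $p>1$. The function $\phi$ in \eqref{green} has finite support, so $F\in\ell^p$ for every $p>1$. Now apply Theorem \ref{thin}.
\end{proof}

\subsection{Hyperplanes fibered over a quotient}

\begin{theorem}\label{fibered}
Let the action be weakly acylindrical with unbounded orbits. Let $\pi:G\to B$ be a homomorphism onto a finitely generated group of at least cubic growth. Suppose that there is a $G$-equivariant map $\cHH\to B$, where $G$ acts on $B$ by left translations. If $\mu$ has finite entropy and finite first moment, then the walk converges, and $(\cU(X),\nu)$ is the Poisson boundary.
\end{theorem}

\begin{proof}
Assume that $\mu(e)>0$, and put $\bar\mu=\pi_*\mu$. Let $\bar\phi$ and $\bar F$ be the functions on $B$ obtained by summing $\phi$ and $F$ over the fibers. Then
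$$\bar F=\sum_{n\ge0}\bar\mu^{*n}*\bar\phi,\qquad\bar\phi\in\ell^1(B),\qquad\|F\|_p\le\|\bar F\|_p.$$
If balls of radius $r$ in $B$ have at least $cr^d$ elements, then $\|\bar\mu^{*n}\|_\infty=O(n^{-d/2})$. This is Varopoulos' theorem \cite{VSC}; for non-symmetric measures see \cite{CSC}. Consequently $\bar F\in\ell^p(B)$ whenever $(1-1/p)d>2$. In particular $\bar F\in\ell^4(B)$, and the walk converges.

If $B$ is not virtually nilpotent, then every $d$ is allowed, by Gromov's theorem in the form given in \cite{DW}. In that case Theorem \ref{thin} applies.

Suppose then that $B$ is virtually nilpotent. Its Poisson boundary is trivial, so $h(\bar\mu)=0$; see \cite{DM}, \cite{KV}. As in \cite{LP} and \cite{FS}, we condition on a coarse trajectory in $B$. Fix $\eps>0$, and choose $L$ with $H(\bar\mu^{*L})\le\eps L$. Let $\gamma_i=w_{(i-1)L}^{-1}w_{iL}$. For a finite set $K\subset G$, put $\gamma_i'=*$ if $\gamma_i\in K$, and $\gamma_i'=\gamma_i$ otherwise. Take $K$ so large that $H(\gamma_i')\le\eps L$. Let $Y$ consist of the pairs $(\pi(\gamma_i),\gamma_i')$ for $i\le n/L$, together with the fewer than $L$ remaining increments up to time $n$. Then
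$$H(Y)\le2\eps n+O(1).$$

The variable $Y$ determines a set $D\subset B$ which contains the image of $\cW(o,w_no)$, and which satisfies $\EE|D|=O(n)$. Indeed, $Y$ determines each $\pi(w_{(i-1)L})$. For the $i$-th block we translate by this element the image of $\cW(o,\gamma_io)$ if $\gamma_i\notin K$, and the image of $\bigcup_{g\in K}\cW(o,go)$ if $\gamma_i\in K$. The remaining increments are treated like a block of the first kind.

Let $S=\{\hh:F(\hh)>\eps\}$, a finite set. Apply Theorem \ref{denoise} to $v_n^S$ and $\xi$, conditionally on $Y$, with $\theta=0$ and $A=1/\eps$. The surprisals are now functions of $g_1,\ldots,g_n$, and they vanish outside the preimage of $D$. The estimate \eqref{near} still holds, since Lemma \ref{zeros} can be applied conditionally on $Y$. Using \eqref{noise} as in the proof of Proposition \ref{position}, we obtain
$$H(v_n\mid\xi,Y)\le2\eps H(w_n)+A\,\EE\sum_{b\in D}\bar F\big(\pi(w_n)^{-1}b\big)+o(n).$$
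The middle term is at most $A\|\bar F\|_4(\EE|D|)^{3/4}=o(n)$. Adding $H(Y)$, we find that $\limsup H(v_n\mid\xi)/n\le2\eps(1+h(\mu))$. Corollary \ref{reduction} finishes the proof.
\end{proof}

\subsection{Complexes of linear valence}

\begin{theorem}\label{tame}
Suppose that there is a constant $C$ such that, for every vertex $x$, both the valence of $x$ and $\log|G_x|$ are at most $C(1+d(x,Go))$. Let $\mu$ have finite entropy and finite first moment. If the walk converges, then $(\cU(X),\nu)$ is the Poisson boundary.
\end{theorem}

Here we count only those vertices of an interval which have small valence. For a vertex $x$ and $\alpha\in\cU(X)$, let $[x,\alpha]$ be the set of vertices $v$ with $\cW(x,v)\subset\cW(x,\alpha)$. The proof of the next lemma is the exploration argument familiar from percolation theory.

\begin{lemma}\label{count}
At most $\binom{i+j}{j}$ vertices $v\in[x,\alpha]$ have $d(x,v)=i$ and valence at most $j$.
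\end{lemma}

\begin{proof}
We find $v$ by a sequence of questions, starting from $z=x$. Among the hyperplanes of $\cW(z,\alpha)$ which are adjacent to $z$ and have not been rejected, take the first in a fixed enumeration. Ask whether it separates $z$ from $v$. If so, move $z$ across it; if not, reject it. Stop after $i$ moves. At all times $\cW(x,z)\subset\cW(x,v)$. As long as $z\ne v$, the first edge of a geodesic from $z$ to $v$ provides an available hyperplane.

Every rejected hyperplane $\hh$ is adjacent to $v$. Otherwise some hyperplane separates $v$ from $\hh$. This hyperplane separates $v$ from the vertex $z$ at which $\hh$ was rejected, and also from $\alpha$. That is impossible, since $v$ and $\alpha$ agree on $\cW(z,v)\subset\cW(x,v)$.

So the procedure ends at $v$, after $i$ positive answers and at most $j$ negative ones. The answers determine $v$. Padding them with negative answers to length $i+j$ gives the bound.
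\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
For every $\eps>0$ we have $\binom{i+j}j\le(1+\eps)^i(1+1/\eps)^j$. A non-negative integer variable of mean $O(n)$ has entropy $O(\log n)$. So Lemma \ref{count} has the following consequence. Let $\alpha\in\cU(X)$ and $v\in[o,\alpha]$ be random, with $\EE\,d(o,v)=O(n)$ and with expected valence of $v$ equal to $o(n)$. Then $H(v\mid\alpha)=o(n)$.

Let $m$ be the median of $o$, $w_no$ and $\xi$, and put $u=w_n^{-1}m$. A hyperplane separating $m$ from $w_no$ is crossed at one of the first $n$ steps, and it belongs to $\cW(w_no,\xi)$. By stationarity of the increments,
$$\EE\,d(m,w_no)\le\sum_{k=1}^n\EE\big|\cW(o,w_1o)\cap\cW(w_ko,\xi)\big|.$$
The terms tend to zero by dominated convergence, so the sum is $o(n)$. Hence the common valence of $m$ and $u$ has expectation $o(n)$, and so does $\log|G_u|$.

Now $m\in[o,\xi]$, and $u\in[o,w_n^{-1}o]\cap[o,\xi_n]$. Therefore $H(m\mid\xi)$, $H(u\mid w_n)$ and $H(u\mid\xi_n)$ are all $o(n)$. Since $w_n$ and $\xi_n$ are independent, their mutual informations with $u$ add up to at most $H(u)$. This says that
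$$H(u)\le H(u\mid w_n)+H(u\mid\xi_n)=o(n).$$
Finally, the pair $(m,u)$ determines the coset $w_nG_u$. Thus
$$H(w_n\mid\xi)\le H(m\mid\xi)+H(u)+\EE\log|G_u|=o(n).\qedhere$$
\end{proof}

\section{Examples and the role of the hypotheses}

\subsection{Examples}
Suppose that $G$ acts on a countable set $M$, and that $M_0\subset M$ has finite symmetric difference with each of its translates. The subsets of $M$ which differ from $M_0$ by a finite set are the vertices of an infinite cube on which $G$ acts. Its hyperplanes are indexed by $M$, and its Roller compactification is $2^M$. Here are three instances. In the first two, $B$ is an infinite finitely generated group.

\begin{enumerate}
\item The wreath product $\Lambda\wr B$, with $\Lambda$ finite and non-trivial, acts on $M=B\times\Lambda$. Take $M_0=B\times\{e\}$.
\item The lampshuffler group $\operatorname{FSym}(B)\rtimes B$, where $\operatorname{FSym}(B)$ is the group of finitely supported permutations, acts on $M=B\times B$ by $(\sigma,b)(x,y)=(bx,\sigma(by))$. Take $M_0$ to be the diagonal. Then $(\sigma,b)M_0$ is the graph of $\sigma$.
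\item Let $\mathcal T$ be the $d$-regular tree, $d\ge3$, with a proper colouring of its edges by $d$ colours. Let $\Lambda\subsetneq\Lambda'$ be permutation groups on the colours, with $\Lambda$ simply transitive. Le Boudec's group $G(\Lambda,\Lambda')$ \cite{LB} consists of the automorphisms $g$ whose local permutation $\sigma(g,x)$ lies in $\Lambda'$ at all vertices $x$, and in $\Lambda$ at all but finitely many. It acts on $M=\mathcal T^{(0)}\times\Lambda'/\Lambda$ by $g(x,c)=(gx,\sigma(g,x)c)$. Take $M_0=\mathcal T^{(0)}\times\{\Lambda\}$.
\end{enumerate}

Call the first factor of $M$ the \emph{base}. In each case the stabilizer of $M_0$ contains a group acting simply transitively on the base. For given $g,g'$, and for all but finitely many $t$ in this group,
$$|gtg'M_0\triangle M_0|=|gM_0\triangle M_0|+|g'M_0\triangle M_0|.$$
Since $G$ does not fix $M_0$, the orbits are unbounded.

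The actions are also weakly acylindrical, with $R=1$. Indeed, the stabilizer of two distinct vertices preserves a finite non-empty subset of the base. In (1) and (2), a subgroup of finite index in this stabilizer acts trivially on the base. It is supported on the finite set of points over which the first vertex differs from $M_0$, and so it is finite. In (3), a subgroup of finite index fixes a ball of $\mathcal T$ containing that finite set in its interior. Its local permutations lie in $\Lambda$ at all other vertices. Since $\Lambda$ acts freely, this subgroup is trivial.

Finally, there is no invariant mean on the base in (3), nor in (1) and (2) if $B$ is non-amenable. Theorems \ref{main} and \ref{fibered} now give the following.

\begin{corollary}
Let $\mu$ be a generating measure of finite entropy on one of these groups. In each of the following cases, $w_nM_0$ converges in $2^M$, and the law of the limit realizes the Poisson boundary.
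\begin{itemize}
\item The group is as in {\rm(3)}, or as in {\rm(1)} or {\rm(2)} with $B$ non-amenable, and $\mu$ has finite logarithmic moment.
\item The group is as in {\rm(1)} or {\rm(2)} with $B$ of at least cubic growth, and $\mu$ has finite first moment.
\end{itemize}
\end{corollary}

For wreath products a description of the Poisson boundary was already available in \cite{FS}.

Theorem \ref{tame} applies to every diagram group over a finite semigroup presentation, acting on Farley's complex \cite{Fa}. This action is free. A vertex is a diagram, and its valence is at most a constant times the length of its bottom label. That length is constant on orbits, and it changes by a bounded amount along an edge.

\subsection{Two counterexamples}\label{sharp}

\begin{proposition}
The hypothesis on means cannot be omitted from Theorem \ref{main}, even for a finitely supported measure and a metrically proper action on a finite-dimensional complex.
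\end{proposition}

\begin{proof}
Let $G=\ZZ/2\wr\ZZ^3$. For each of the six linear forms $\lambda=\pm x_i$, define a tree as follows. Its vertices are the pairs $(k,\eta)$, where $k\in\ZZ$ and $\eta$ is a finite configuration of lamps on $\{\lambda>k\}$. The parent of $(k,\eta)$ is $(k+1,\eta|_{\{\lambda>k+1\}})$. The group acts on this tree, fixing the end to which the parents lead. The action on the product of the six trees is metrically proper, since bounded displacement confines both the lamplighter and the lit lamps to a bounded box.

Consider the simple random walk which randomizes the current lamp before and after each move. The lamps stabilize, and the Poisson boundary is non-trivial \cite{KV}. The final configuration has infinite support in every set $\{\lambda>k\}$. So in each tree the walk eventually leaves the descendants of any given vertex. It therefore converges to the fixed end, and $\nu$ is a point mass.
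\end{proof}

\begin{proposition}
The logarithmic moment cannot be omitted from Theorem \ref{main}. More precisely, there is an action which is free on vertices and has no invariant mean on $\cHH$, and a symmetric generating measure $\mu$ of finite entropy, such that
\begin{itemize}
\item $\EE\big[\log^t(1+d(o,g_1o))\big]<\infty$ for every $0<t<1$;
\item there is no equivariant measurable map from the Poisson boundary to $\cU(X)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $B$ be the free group of rank two. Let $G=\ZZ/2\wr B$ act on the product of the Cayley tree of $B$ and the cube of finite lamp configurations. The action is free on vertices. The hyperplanes are permuted through a free action of $B$, so there is no invariant mean.

At each step, with probability $1/2$ the lamplighter moves to a uniformly chosen neighbour. Otherwise it switches all lamps within distance $r$ of its position, where $\PP(r\ge k)=1/(k+1)$ for $k\ge0$. This measure has finite entropy and the stated moments.

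An equivariant map would give a function $\xi$ of the increments which satisfies \eqref{future}. Let $\chi=\pm1$ record the state of the lamp of $\xi$ at the identity of $B$. Fix $n<N$. Condition on $g_1,\ldots,g_n$, on the whole path $(z_k)$ of the lamplighter, and on the increments after time $N$. The radii used between times $n$ and $N$ remain independent. A switch at time $k$ changes the sign of $\chi$ with probability $p_k=1/(1+|z_k|)$. So the conditional expectation of $\chi$ has absolute value $\prod|1-2p_k|$, the product being over the switching times in $(n,N]$.

For all large $k$ we have $1/(k+1)\le p_k\le1/2$, and the switching times have density $1/2$. Hence the product tends to zero almost surely as $N\to\infty$. It follows that $\EE[\chi\mid g_1,\ldots,g_n]=0$ for every $n$. This contradicts the martingale convergence theorem, since $|\chi|=1$.
\end{proof}

\begin{remark}\
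\begin{enumerate}
\item Unique stationarity, which is proved in \cite{NS} for uniform lattices, does not extend to infinite dimension. On the Roller compactification of the cube of lamp configurations, the uniform Bernoulli measure is invariant under the wreath product.
\item We do not have a necessary and sufficient condition for maximality when there is an invariant mean. In particular, we do not know whether $p$-thinness for a single $p$ suffices. Under that assumption we have proved only the bound in Theorem \ref{thin}(2).
\end{enumerate}
\end{remark}

\begin{thebibliography}{CFFT}

\bibitem[BC+]{BC+} J. Brodzki, S. Campbell, E. Guentner, G. Niblo and N. Wright, \emph{Property A and CAT(0) cube complexes}, J. Funct. Anal. 256 (2009).

\bibitem[CS]{CS} P.-E. Caprace and M. Sageev, \emph{Rank rigidity for CAT(0) cube complexes}, Geom. Funct. Anal. 21 (2011).

\bibitem[CFFT]{CFFT} K. Chawla, B. Forghani, J. Frisch and G. Tiozzo, \emph{The Poisson boundary of hyperbolic groups without moment conditions}, Ann. Probab. 53 (2025).

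\bibitem[CSC]{CSC} T. Coulhon and L. Saloff-Coste, \emph{Marches al\'eatoires non sym\'etriques sur les groupes unimodulaires}, C. R. Acad. Sci. Paris 310 (1990).

\bibitem[DW]{DW} L. van den Dries and A. Wilkie, \emph{Gromov's theorem on groups of polynomial growth and elementary logic}, J. Algebra 89 (1984).

\bibitem[DM]{DM} E. B. Dynkin and M. B. Malyutov, \emph{Random walk on groups with a finite number of generators}, Dokl. Akad. Nauk SSSR 137 (1961).

\bibitem[E]{E} A. Erschler, \emph{Poisson--Furstenberg boundary of random walks on wreath products and free metabelian groups}, Comment. Math. Helv. 86 (2011).

\bibitem[Fa]{Fa} D. Farley, \emph{Finiteness and CAT(0) properties of diagram groups}, Topology 42 (2003).

\bibitem[Fe]{Fe} T. Fern\'os, \emph{The Furstenberg--Poisson boundary and CAT(0) cube complexes}, Ergodic Theory Dynam. Systems 38 (2018).

\bibitem[FLM]{FLM} T. Fern\'os, J. L\'ecureux and F. Math\'eus, \emph{Random walks and boundaries of CAT(0) cubical complexes}, Comment. Math. Helv. 93 (2018).

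\bibitem[FS]{FS} J. Frisch and E. Silva, \emph{The Poisson boundary of wreath products}, arXiv:2310.10160.

\bibitem[Ge]{Ge} V. Gerasimov, \emph{Fixed-point-free actions on cubings}, Siberian Adv. Math. 8 (1998).

\bibitem[K]{K} V. Kaimanovich, \emph{The Poisson formula for groups with hyperbolic properties}, Ann. of Math. 152 (2000).

\bibitem[KV]{KV} V. Kaimanovich and A. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983).

\bibitem[KM]{KM} A. Karlsson and G. Margulis, \emph{A multiplicative ergodic theorem and nonpositively curved spaces}, Comm. Math. Phys. 208 (1999).

\bibitem[LB]{LB} A. Le Boudec, \emph{Groups acting on trees with almost prescribed local action}, Comment. Math. Helv. 91 (2016).

\bibitem[LP]{LP} R. Lyons and Y. Peres, \emph{Poisson boundaries of lamplighter groups: proof of the Kaimanovich--Vershik conjecture}, J. Eur. Math. Soc. 23 (2021).

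\bibitem[M]{M} A. Martin, \emph{Acylindrical actions on CAT(0) square complexes}, Groups Geom. Dyn. 15 (2021).

\bibitem[NS]{NS} A. Nevo and M. Sageev, \emph{The Poisson boundary of CAT(0) cube complex groups}, Groups Geom. Dyn. 7 (2013).

\bibitem[Ro]{Ro} M. Roller, \emph{Poc sets, median algebras and group actions}, Habilitationsschrift, Regensburg, 1998.

\bibitem[Sa]{Sa} M. Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. 71 (1995).

\bibitem[Si]{Si} E. Silva, \emph{The Poisson boundary of lampshuffler groups}, Math. Z. 306 (2024).

\bibitem[VSC]{VSC} N. Varopoulos, L. Saloff-Coste and T. Coulhon, \emph{Analysis and geometry on groups}, Cambridge University Press, 1992.

\end{thebibliography}

\end{document}
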